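\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Sasakian uniformizations via closed $1$-forms]{Uniformizations of compact Sasakian manifolds via closed $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 32Q30, 32M15, 14D07}
\keywords{Sasakian manifold, Uniformization, Variation of Hodge structure, Basic Chern class}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kasuya and Miyatake on uniformizations of compact Sasakian manifolds by circle bundles over Hermitian symmetric spaces. The uniformizing map is the period map paired with a primitive of a closed $1$-form.
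\end{abstract}

\maketitle

\section{Introduction}
Our subject is the problem of deforming a compact Sasakian manifold to a locally homogeneous one.
In dimension $3$, this problem is solved by Belgun \cite{Bel1,Bel2}.
For compact K\"ahler manifolds, Simpson \cite{Si} detects quotients of Hermitian symmetric spaces by means of uniformizing variations of Hodge structure.
In \cite{KM}, Kasuya and Miyatake carry Simpson's criterion over to Sasakian geometry.
Their model is built from an $n$-dimensional Hermitian symmetric space $D$ of non-compact type.
It is the universal covering $\widetilde{S^{1}}(\bigwedge^{n}T^{1,0}_{D})$ of the unit circle bundle of the anti-canonical bundle of $D$, with its homogeneous Sasakian structure.

The purpose of this paper is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{KM}}]\label{Imain}
Suppose that a compact Sasakian manifold $(M,T^{1,0}_{M},\eta)$ carries a uniformizing $G$-variation of Hodge structure $(G,\rho,h)$ with period domain $D$, and that $c_{1,B}(T^{1,0}_{M})=-C[d\eta]$ with a constant $C>0$.
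Then $(T^{1,0}_{M},\eta)$ has an $A^{1}_{B}$-deformation whose lifting to the universal covering $\widetilde{M}$ is almost isomorphic to the homogeneous Sasakian structure on $\widetilde{S^{1}}(\bigwedge^{n}T^{1,0}_{D})$.
\end{thm}

The proof in \cite{KM} first lifts $h\colon\widetilde{M}\to D$ to a $\rho$-equivariant map into a circle bundle, and then reads off the deformation from this lift.
The construction of the lift rests on the following results:
\begin{itemize}
\item the quasi-regularity of $M$ under the assumption on $c_{1,B}$ (\cite[Theorem 8.1.14]{BG}), together with Wadsley's theorem \cite{Wa}, which give an $S^{1}$-action on $M$;
\item the isomorphism between the basic cohomology and the real $S^{1}$-equivariant cohomology (\cite{GS});
\item the classification of lifts of the action to line bundles by integral equivariant Chern classes (\cite{Mu}), applied to a power of the anti-canonical bundle in order to remove torsion.
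\end{itemize}

None of these is needed if we choose the deformation first.
The model is $D\times\R$ with the contact form $dt+\alpha$, where $d\alpha$ is the invariant K\"ahler form of $D$.
The assumption on $c_{1,B}$ says exactly that $C(\eta+\tau)-h^{\ast}\alpha$ is closed for some basic $1$-form $\tau$ on $M$.
For a primitive $u$ of this closed form on $\widetilde{M}$, the required map is
\[
(h,u)\colon\widetilde{M}\longrightarrow D\times\R .
\]
Beyond the facts which go into the definitions, we use only the exactness of closed $1$-forms on a simply connected manifold and the covering property of local isometries from complete Riemannian manifolds.

The individual steps have precedents.
The covering argument is the one used in \cite{KM}, and in \cite[Proposition 9.1]{Si} for K\"ahler manifolds.
Choosing $\tau$ so as to realize a given transverse K\"ahler form is a standard device.
Biswas and Kasuya \cite{BK3} apply it to uniformizations by Heisenberg groups, where they conclude by a structure theorem for flat connections with parallel torsion.
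The normal form $dt+\alpha$ and the lifting of maps by integrating a closed $1$-form are classical in the theory of Boothby--Wang fibrations; compare the lifting of K\"ahler isometries by Baues and Kamishima \cite[Section 3]{BaK}, and see also \cite{No}.
In dimension $3$, Kasuya \cite[Section 5]{Ka} obtains the deformed contact form directly from a solution of the Hitchin equation, after passing to a finite covering on which $T^{1,0}_{M}$ is smoothly trivial.

Our argument allows the monodromy to lie in the group $\Aut(D)$ of all biholomorphisms of $D$, which may be disconnected.
In this form the criterion has a converse.

\begin{cor}\label{Iconv}
For a compact Sasakian manifold $(M,T^{1,0}_{M},\eta)$ and a Hermitian symmetric space $D$ of non-compact type, the conclusion of Theorem \ref{Imain} holds if and only if there is a developing map $\widetilde{M}\to D$ and $c_{1,B}(T^{1,0}_{M})=-C[d\eta]$ for some $C>0$.
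\end{cor}

Here a developing map is a holomorphic map which is transversely a local biholomorphism and is equivariant for a representation into $\Aut(D)$.

The uniformization by the unit ball in terms of stable Higgs bundles (\cite[Theorem 1.2 and Corollary 1.3]{KM}) is an application of Theorem \ref{Imain}, in which the harmonic metrics of \cite{BK1,BK2} supply the variation of Hodge structure.
We leave that step as it is.

\section{Sasakian geometry}
Sections 2, 3 and 4.1 fix the definitions, which follow \cite{KM}.
All manifolds are connected.

\subsection{Sasakian structures and basic forms}
Let $M$ be a manifold of dimension $2n+1$ with a contact form $\eta$.
Its Reeb vector field $\xi$ is determined by $\eta(\xi)=1$ and $i_{\xi}d\eta=0$.
Let $T^{1,0}_{M}\subset TM_{\C}$ be an involutive sub-bundle such that $(\ker\eta)_{\C}=T^{1,0}_{M}\oplus\overline{T^{1,0}_{M}}$.
The {\em almost contact structure} $\Phi_{\xi}$ is the real endomorphism of $TM$ which kills $\xi$ and acts on $T^{1,0}_{M}$ by $\sqrt{-1}$.
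The pair $(T^{1,0}_{M},\eta)$ is a {\em Sasakian structure} if the Lie derivative $\mathcal{L}_{\xi}$ preserves the sections of $T^{1,0}_{M}$ and
\[
g_{\eta}=\eta\otimes\eta+d\eta(\,\cdot\,,\Phi_{\xi}\,\cdot\,)
\]
is a Riemannian metric.
These conditions are local.
The liftings of $\eta$, $\xi$ and other tensors to the universal covering $\widetilde{M}$ are denoted by the same letters.

The real forms $\beta$ with $i_{\xi}\beta=0$ and $i_{\xi}d\beta=0$ are called {\em basic}.
They form a complex $A^{\ast}_{B}(M)$, with cohomology $H^{\ast}_{B}(M)$.

A map $h$ from $M$ to a complex manifold $(N,J)$ is {\em holomorphic} when $dh\circ\Phi_{\xi}=J\circ dh$.
Equivalently, $dh(\xi)=0$ and $dh(T^{1,0}_{M})\subset T^{1,0}_{N}$.

\subsection{Almost isomorphisms and deformations}\label{defo}
A diffeomorphism between Sasakian manifolds is a {\em Sasakian isomorphism} if it preserves the bundles $T^{1,0}$ and the contact forms.
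It is an {\em almost isomorphism} if it intertwines the almost contact structures.
For a constant $C>0$, the {\em rescaling} $(T^{1,0}_{M},C\eta)$ is a Sasakian structure with the same almost contact structure as $(T^{1,0}_{M},\eta)$.
Hence a map which becomes a Sasakian isomorphism after a rescaling is an almost isomorphism.

For $\tau\in A^{1}_{B}(M)$, put
\[
\eta^{\tau}=\eta+\tau,\qquad T^{1,0}_{M\tau}=\{X-\tau(X)\xi\mid X\in T^{1,0}_{M}\}.
\]
Whenever $(T^{1,0}_{M\tau},\eta^{\tau})$ is a Sasakian structure, it is called an {\em $A^{1}_{B}$-deformation} of $(T^{1,0}_{M},\eta)$.
Its Reeb vector field is again $\xi$.

\section{The basic first Chern class}\label{chern}
A connection $\nabla$ on the line bundle $\bigwedge^{n}T^{1,0}_{M}$ is {\em basic} if $\nabla_{\xi}=\mathcal{L}_{\xi}$ and its curvature satisfies $i_{\xi}R^{\nabla}=0$.
For example, the Tanaka--Webster connection induces a unitary basic connection.
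The {\em basic first Chern class} is
\[
c_{1,B}(T^{1,0}_{M})=\Bigl[\frac{\sqrt{-1}}{2\pi}R^{\nabla}\Bigr]\in H^{2}_{B}(M)\subset H^{2}_{B}(M)\otimes\C .
\]
Any basic connection computes this class.
Indeed, two of them differ by a complex $1$-form $a$ and their curvatures differ by $da$, so that $a(\xi)=0$ and $i_{\xi}da=0$.

\section{Variations of Hodge structure and uniformizations}
\subsection{The homogeneous model}\label{model}
Let $G$ be a connected semi-simple Lie group with finite center and without compact factors.
Suppose that it is equipped with a Hermitian Hodge structure $\g_{\C}=\g^{1,-1}\oplus\g^{0,0}\oplus\g^{-1,1}$.
The period domain is $D=G/V$, where $V$ is the connected subgroup with Lie algebra $\g\cap\g^{0,0}$.
It is a Hermitian symmetric space of non-compact type.
Put $n=\dim_{\C}D$.
Then $D$ is diffeomorphic to $\R^{2n}$ and biholomorphic to a bounded domain, and its Bergman metric is $\Aut(D)$-invariant with negative definite Ricci form (see \cite[Chapters VI and VIII]{He}).

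Let $\nabla^{D}$ be the Chern connection on $\bigwedge^{n}T^{1,0}_{D}$ for the Bergman metric.
It is $\Aut(D)$-invariant, and
\[
\omega_{D}=-\frac{\sqrt{-1}}{2\pi}R^{\nabla^{D}}
\]
is an invariant K\"ahler form.
The connection $\nabla^{D}$ is the one defined in \cite{KM} by the Maurer--Cartan form, since the difference is a $G$-invariant $1$-form on $D$ and some element of $V$ acts on the tangent space by $-1$.
The homogeneous Sasakian structure on the unit circle bundle $S^{1}(\bigwedge^{n}T^{1,0}_{D})$ consists of the horizontal lift $\widehat{T}^{1,0}_{D}$ of $T^{1,0}_{D}$ and the connection form $\eta_{D}$, normalized so that $d\eta_{D}$ is the pull-back of $\omega_{D}$.
Replacing $\eta_{D}$ by a positive constant multiple does not affect Theorem \ref{Imain}.

As $D$ is contractible, $\bigwedge^{n}T^{1,0}_{D}$ has a smooth section $s$ of unit length.
Define a real $1$-form $\alpha$ on $D$ by $\nabla^{D}s=2\pi\sqrt{-1}\,\alpha\otimes s$.
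The covering $(z,t)\mapsto e^{2\pi\sqrt{-1}\,t}s(z)$ gives
\begin{equation}\label{normal}
\widetilde{S^{1}}\bigl({\textstyle\bigwedge^{n}}T^{1,0}_{D}\bigr)=D\times\R,\qquad \eta_{D}=dt+\alpha,\qquad d\alpha=\omega_{D}.
\end{equation}
Here $\widehat{T}^{1,0}_{D}$ consists of the complex vectors in $\ker\eta_{D}$ whose projection to $D$ lies in $T^{1,0}_{D}$, and the Reeb vector field is $\partial/\partial t$.

\subsection{Uniformizing variations of Hodge structure}
Let $(M,T^{1,0}_{M},\eta)$ be a Sasakian manifold.
A {\em uniformizing $G$-variation of Hodge structure} $(G,\rho,h)$ consists of a group $G$ as above, a representation $\rho\colon\pi_{1}(M)\to G$, and a $\rho$-equivariant holomorphic map $h\colon\widetilde{M}\to D$ such that $dh\colon T^{1,0}_{\widetilde{M}}\to T^{1,0}_{D}$ is bijective on each fiber.
(Griffiths transversality is automatic in the Hermitian case.)
If $h$ has these properties for some representation $\rho\colon\pi_{1}(M)\to\Aut(D)$, we call $h$ a {\em developing map}.
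For a developing map, we have $\dim M=2n+1$ and $\ker dh=\R\xi$.

\begin{lemma}\label{class}
For a developing map $h$, the form $h^{\ast}\omega_{D}$ descends to a basic form $\omega$ on $M$, and $c_{1,B}(T^{1,0}_{M})=-[\omega]$.
\end{lemma}
\begin{proof}
Identify $\bigwedge^{n}T^{1,0}_{\widetilde{M}}$ with $h^{\ast}\bigwedge^{n}T^{1,0}_{D}$ by $dh$.
Since $h$ is equivariant and $\nabla^{D}$ is invariant, $h^{\ast}\nabla^{D}$ descends to a connection $\nabla$ on $\bigwedge^{n}T^{1,0}_{M}$.
The form $\omega=-\frac{\sqrt{-1}}{2\pi}R^{\nabla}$ lifts to $h^{\ast}\omega_{D}$, and so $dh(\xi)=0$ gives $i_{\xi}R^{\nabla}=0$.

By Section \ref{chern}, it remains to check $\nabla_{\xi}=\mathcal{L}_{\xi}$.
Take a local frame $Z_{1},\dots,Z_{n}$ of $T^{1,0}_{D}$ and the local frame $X_{1},\dots,X_{n}$ of $T^{1,0}_{\widetilde{M}}$ with $dh(X_{i})=Z_{i}$.
As $\xi$ is $h$-related to $0$, we have $dh([\xi,X_{i}])=0$.
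As $[\xi,X_{i}]$ lies in $T^{1,0}_{\widetilde{M}}$, it vanishes.
Thus $\mathcal{L}_{\xi}$ kills the frame $X_{1}\wedge\dots\wedge X_{n}$.
So does $\nabla_{\xi}$, because this frame is the pull-back of $Z_{1}\wedge\dots\wedge Z_{n}$ and $dh(\xi)=0$.
\end{proof}

The map $h$ of a uniformizing $G$-variation of Hodge structure is a developing map.
Hence the following statement contains Theorem \ref{Imain}.

\begin{thm}\label{main}
Suppose that a compact Sasakian manifold $(M,T^{1,0}_{M},\eta)$ has a developing map $h\colon\widetilde{M}\to D$, and that $c_{1,B}(T^{1,0}_{M})=-C[d\eta]$ with a constant $C>0$.
Then $(T^{1,0}_{M},\eta)$ has an $A^{1}_{B}$-deformation whose lifting to $\widetilde{M}$ is almost isomorphic to the structure $(\widehat{T}^{1,0}_{D},\eta_{D})$ on $\widetilde{S^{1}}(\bigwedge^{n}T^{1,0}_{D})$.
\end{thm}
\begin{proof}
By Lemma \ref{class}, $[\omega]=C[d\eta]$ in $H^{2}_{B}(M)$.
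This means that $\omega=C\,d\eta^{\tau}$ for some $\tau\in A^{1}_{B}(M)$.
By \eqref{normal}, the $1$-form $C\eta^{\tau}-h^{\ast}\alpha$ on the simply connected manifold $\widetilde{M}$ is closed.
Write it as $du$ for a real function $u$, and define
\[
f=(h,u)\colon\widetilde{M}\to D\times\R .
\]
Then
\begin{equation}\label{pull}
f^{\ast}\eta_{D}=du+h^{\ast}\alpha=C\eta^{\tau}.
\end{equation}

Since $\ker dh=\R\xi$ and $du(\xi)=C\neq0$, the map $f$ is a local diffeomorphism.
For $X\in T^{1,0}_{\widetilde{M}}$, the vector $df(X-\tau(X)\xi)$ projects to $dh(X)\in T^{1,0}_{D}$, and it lies in $\ker\eta_{D}$ by \eqref{pull}.
Hence $df$ maps $T^{1,0}_{\widetilde{M}\tau}$ onto $\widehat{T}^{1,0}_{D}$, both bundles having rank $n$.
Thus $(T^{1,0}_{\widetilde{M}\tau},C\eta^{\tau})$ is the pull-back of the Sasakian structure $(\widehat{T}^{1,0}_{D},\eta_{D})$ by $f$.
In particular, $(T^{1,0}_{M\tau},C\eta^{\tau})$ and its rescaling $(T^{1,0}_{M\tau},\eta^{\tau})$ are Sasakian structures on $M$.
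The latter is our $A^{1}_{B}$-deformation.

The metric $f^{\ast}g_{\eta_{D}}$ is the lifting of the metric $g_{C\eta^{\tau}}$ on the compact manifold $M$, and so it is complete.
A local isometry between connected Riemannian manifolds of the same dimension with complete source is a covering map (\cite[Chapter IV, Theorem 4.6]{KN}).
As $D\times\R$ is simply connected, $f$ is a diffeomorphism.
It is therefore a Sasakian isomorphism for $(T^{1,0}_{\widetilde{M}\tau},C\eta^{\tau})$, and an almost isomorphism for $(T^{1,0}_{\widetilde{M}\tau},\eta^{\tau})$.
\end{proof}

\begin{remark}
We never ask $f$ to be equivariant for a prescribed action of $\pi_{1}(M)$ on the model.
What has to descend to $M$ is only the form $f^{\ast}\eta_{D}$, and this is arranged before $f$ is constructed.
For this reason, neither closed Reeb orbits nor integral cohomology classes enter the proof.
\end{remark}

\subsection{Necessity of the assumptions}
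We finish with Corollary \ref{Iconv}, which is not used above.

\begin{cor}
For a compact Sasakian manifold $(M,T^{1,0}_{M},\eta)$, the conclusion of Theorem \ref{main} holds if and only if there is a developing map $\widetilde{M}\to D$ and $c_{1,B}(T^{1,0}_{M})=-C[d\eta]$ for some $C>0$.
\end{cor}
\begin{proof}
One direction is Theorem \ref{main}.
For the other, let $f\colon\widetilde{M}\to D\times\R$ be an almost isomorphism for the lifting of an $A^{1}_{B}$-deformation $(T^{1,0}_{M\tau},\eta^{\tau})$.
Since $df$ preserves the eigenspaces of the almost contact structures, it maps $T^{1,0}_{\widetilde{M}\tau}$ onto $\widehat{T}^{1,0}_{D}$, and there is a function $C$ with $f^{\ast}\eta_{D}=C\eta^{\tau}$ and $df(\xi)=C\,\partial/\partial t$.
Then
\[
0=i_{\xi}f^{\ast}d\eta_{D}=\xi(C)\eta^{\tau}-dC .
\]
Applying $d$ and restricting to $\ker\eta^{\tau}$, we get $\xi(C)=0$, and hence $dC=0$.
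The constant $C$ is positive because both $g_{\eta^{\tau}}$ and $g_{\eta_{D}}$ are positive definite.

Through $f$, the group $\pi_{1}(M)$ acts on $D\times\R$ preserving $\partial/\partial t$ and $\widehat{T}^{1,0}_{D}$.
This action descends to a representation $\pi_{1}(M)\to\Aut(D)$, for which the first component $h$ of $f$ is equivariant.
The differential $dh$ kills $\xi$ and maps $T^{1,0}_{\widetilde{M}\tau}$, hence also $T^{1,0}_{\widetilde{M}}$, isomorphically onto $T^{1,0}_{D}$.
So $h$ is a developing map.
Finally $h^{\ast}\omega_{D}=f^{\ast}d\eta_{D}=C\,d\eta^{\tau}$, and Lemma \ref{class} gives $c_{1,B}(T^{1,0}_{M})=-C[d\eta]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaK}
O. Baues and Y. Kamishima, Locally homogeneous aspherical Sasaki manifolds, {\em Differential Geom. Appl.} {\bf 70} (2020), 101607; arXiv:1906.05049.

\bibitem{Bel1}
F. A. Belgun, On the metric structure of non-K\"ahler complex surfaces, {\em Math. Ann.} {\bf 317} (2000), 1--40.

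\bibitem{Bel2}
F. A. Belgun, Normal CR structures on compact 3-manifolds, {\em Math. Z.} {\bf 238} (2001), 441--460.

\bibitem{BK1}
I. Biswas and H. Kasuya, Higgs bundles and flat connections over compact Sasakian manifolds, {\em Comm. Math. Phys.} {\bf 385} (2021), 267--290.

\bibitem{BK2}
I. Biswas and H. Kasuya, Higgs bundles and flat connections over compact Sasakian manifolds, II: quasi-regular bundles, arXiv:2110.10644.

\bibitem{BK3}
I. Biswas and H. Kasuya, Sasakian geometry and Heisenberg groups, arXiv:2310.12588.

\bibitem{BG}
C. P. Boyer and K. Galicki, {\em Sasakian geometry}, Oxford University Press, 2008.

\bibitem{GS}
V. Guillemin and S. Sternberg, {\em Supersymmetry and equivariant de Rham theory}, Springer, 1999.

\bibitem{He}
S. Helgason, {\em Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Ka}
H. Kasuya, Hitchin sections on $3$-dimensional Sasakian manifolds, arXiv:2609.06919.

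\bibitem{KM}
H. Kasuya and N. Miyatake, Uniformizations of compact Sasakian manifolds, {\em Int. Math. Res. Not.}, doi:10.1093/imrn/rnad227. We refer to the version arXiv:2211.16713.

\bibitem{KN}
S. Kobayashi and K. Nomizu, {\em Foundations of differential geometry, Vol. I}, Interscience, 1963.

\bibitem{Mu}
I. Mundet i Riera, Lifts of smooth group actions to line bundles, {\em Bull. London Math. Soc.} {\bf 33} (2001), 351--361.

\bibitem{No}
H. Nozawa, Deformation of Sasakian metrics, {\em Trans. Amer. Math. Soc.} {\bf 366} (2014), 2737--2771; arXiv:0809.4699.

\bibitem{Si}
C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, {\em J. Amer. Math. Soc.} {\bf 1} (1988), 867--918.

\bibitem{Wa}
A. W. Wadsley, Geodesic foliations by circles, {\em J. Differential Geom.} {\bf 10} (1975), 541--549.

\end{thebibliography}

\end{document}
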